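\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\PA}{\ensuremath{\mathsf{PA}}}
\newcommand{\OD}{\ensuremath{\mathsf{OD}}}
\newcommand{\HOD}{\ensuremath{\mathsf{HOD}}}
\newcommand{\type}{\mathrm{tp}}
\newcommand{\forces}{\Vdash}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\begin{document}

\title{Ehrenfeucht's lemma and its failure: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Ehrenfeucht's lemma, an element of a model of Peano arithmetic never shares its type with a different element definable from it. Fuchs, Gitman and Hamkins~\cite{FGH} proved that this remains true of the ordinal-definable sets in every model of \ZF, but that it is false in every extension by a Cohen real, even when types are taken over the ground model. We give simpler proofs of both halves of their theorem. For the first, one of two explicit formulas separates the two elements, and no auxiliary tree or division into cases is needed. For the second, the counterexample consists of the Cohen real and its complement, each taken modulo finite differences.
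\end{abstract}

\section{Introduction}

Ehrenfeucht~\cite{Ehrenfeucht} showed that if $a$ and $b$ realize the same type in a model of Peano arithmetic (\PA), and $b$ is definable from $a$, then $a=b$. Fuchs, Gitman and Hamkins asked what becomes of this lemma in models of set theory. Their main theorem~\cite[thm~1.1]{FGH} gives a positive and a negative answer.

\begin{thm}[Fuchs, Gitman and Hamkins]\label{thm:main}\
\begin{enumerate}
\item Let $M\models\ZF$ and $a\in\OD^M$. No element $b\neq a$ that is definable from $a$ in $M$ has the same type as $a$. In particular, every model of $\ZF+V=\HOD$ satisfies Ehrenfeucht's lemma.
\item Let $M\models\ZFC$, and let $c$ be a Cohen real over $M$. Then $M[c]$ contains distinct sets $a$ and $b$, each definable from the other without parameters, such that
$$\type^{M[c]}(a/M)=\type^{M[c]}(b/M).$$
Thus Ehrenfeucht's lemma is false in $M[c]$.
\end{enumerate}
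\end{thm}

Our aim is to simplify the proof. For the first statement, the argument of~\cite{FGH} distinguishes the cases $a<b$ and $b<a$ in the \OD\ order, builds a graph suited to each case, and verifies that it has no cycles. In theorem~\ref{thm:OD} we shall do without these steps, by examining a shortest equation of the form $f^m(a)=f^n(z)$, where $f$ is a definable function taking $a$ to $b$.

The larger saving is in the second statement. There the argument of~\cite{FGH} passes to a product of infinitely many Cohen forcings, uses a density argument to match finitely many coordinates of the generic with coordinates of the opposite parity, and extends this matching to a permutation exchanging the even and odd coordinates. In theorem~\ref{thm:Cohen} we shall work with the one real $c$ and flip all but finitely many of its bits. The ideas behind both proofs are classical, and we identify their sources after each proof.

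Throughout, definability means definability without parameters unless these are mentioned. Models may be ill-founded, and natural numbers, finiteness and recursion are always understood in the sense of the model.

\section{The lemma for ordinal-definable sets}

Let us start with the positive half. The only fact we need about \OD\ is that, provably in \ZF, it is a definable class with a definable well-ordering~\cite[ch.~13]{Jech}.

\begin{thm}\label{thm:OD}
Suppose that $M\models\ZF$, that $a\in\OD^M$, and that $b$ is definable from $a$ in $M$. If $\type^M(a)=\type^M(b)$, then $a=b$.
\end{thm}

\begin{proof}
Fix a formula defining $b$ from $a$. Let $f(x)$ be the set that this formula defines from $x$, or $\emptyset$ if it defines none. So $f$ is a definable class function with $f(a)=b$, and $b\in\OD^M$ as well. Working in $M$, consider for each $x\in\OD$ the true equations
$$f^m(x)=f^n(z),\qquad\text{where }z\in\OD\text{ and }m,n<\omega.$$
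There is at least one, namely $f^0(x)=f^0(x)$. Let $e(x)$ be the \OD-least $z$ occurring in such an equation, and let $\ell(x)$ be the least value of $m+n$ among the equations with $z=e(x)$. The functions $e$ and $\ell$ are definable.

Since $b=f(a)$, we have
\begin{align}
f^m(a)=f^n(z)\quad&\Longrightarrow\quad f^m(b)=f^{n+1}(z),\label{eq:forward}\\
f^m(b)=f^n(z)\quad&\Longleftrightarrow\quad f^{m+1}(a)=f^n(z).\label{eq:back}
\end{align}
Hence $e(a)=e(b)$, and $\ell(a)$ and $\ell(b)$ differ by at most one. These two numbers have the same parity, because $a$ and $b$ have the same type, and so $\ell(a)=\ell(b)$.

Now take $m+n=\ell(a)$ with $f^m(a)=f^n(e(a))$. If $m$ were positive, then \eqref{eq:back} would give $f^{m-1}(b)=f^n(e(b))$, and hence $\ell(b)<\ell(a)$. So $m=0$, which means that $a$ satisfies the formula
$$x=f^{\ell(x)}(e(x)).$$
Having the same type, $b$ satisfies it too. Therefore $b=f^{\ell(b)}(e(b))=f^{\ell(a)}(e(a))=a$.
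\end{proof}

Every set is ordinal-definable when $V=\HOD$, so we have the rest of theorem~\ref{thm:main}(1).

\begin{cor}
If $M\models\ZF+V=\HOD$, then $M$ satisfies Ehrenfeucht's lemma.
\end{cor}

The idea of choosing a least point and measuring parity from it comes from Ehrenfeucht's argument, as presented in~\cite[thm~2.1]{FGH}. Base points and parity are also the usual ingredients in proofs of the theorem that a fixed-point-free map admits a three-coloring~\cite{Katetov}, and of its consequence that a map preserving an ultrafilter is the identity almost everywhere (see~\cite{Leinster}). In~\cite{FGH}, parity is the only test, which is why cycles must first be removed. The difference here is that the parity test is allowed to fail, for then the shortest equation expresses $a$ itself in terms of $e(a)$ and $\ell(a)$.

Note that the proof separates every $a\in\OD$ with $f(a)\neq a$ from $f(a)$ by one of the two formulas ``$\ell(x)$ is even'' and ``$x=f^{\ell(x)}(e(x))$.'' One formula would not suffice in general, since truth values cannot alternate around a cycle of length three. With the order of the numbers in place of the \OD\ order, the same proof gives Ehrenfeucht's original lemma for \PA.

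\section{The failure in a Cohen extension}

We turn now to the negative half, for which we need two textbook facts about forcing~\cite[ch.~VII]{Kunen}, neither of which uses the axiom of choice. The \emph{truth lemma} says that a statement holds in a generic extension $M[G]$ if and only if some condition in $G$ forces it. The \emph{symmetry lemma} says that if $\pi\in M$ is an automorphism of the forcing, acting on names by $\pi\tau=\{\langle\pi\sigma,\pi q\rangle\mid\langle\sigma,q\rangle\in\tau\}$, then $\pi$ fixes all check names, and
$$p\forces\psi(\tau_1,\dots,\tau_k)\quad\Longleftrightarrow\quad\pi p\forces\psi(\pi\tau_1,\dots,\pi\tau_k).$$
When $M$ is ill-founded, $M[G]$ is as usual the structure of names modulo the equalities forced by conditions in $G$, and both facts remain valid.

We take Cohen forcing to be $2^{<\omega}$, with generic filter $G$, and we regard the Cohen real as the set $c\subseteq\omega$ named by $\dot c=\{\langle\check k,q\rangle\mid q(k)=1\}$. For $u\subseteq\omega$, let $[u]$ be the set of all subsets of $\omega$ that differ only finitely from $u$.

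\begin{thm}\label{thm:Cohen}
Suppose that $M\models\ZF$ and that $c$ is a Cohen real over $M$. In $M[c]$, the sets
$$a=[c]\qquad\text{and}\qquad b=[\omega\setminus c]$$
are distinct, one and the same formula defines each from the other, and $\type^{M[c]}(a/M)=\type^{M[c]}(b/M)$.
\end{thm}

\begin{proof}
The sets are distinct because $c$ differs from its complement everywhere. They are exchanged by the definable operation $x\mapsto\bar x=\{\omega\setminus u\mid u\in x\}$.

Suppose that $M[c]\models\phi(a,s)$, where $s$ is a tuple from $M$, and take $p\in G$ forcing $\phi([\dot c],\check s)$. Let $\pi$ be the automorphism of $2^{<\omega}$ that flips the bits in all positions $k\geq|p|$. Since $\pi p=p$, the symmetry lemma shows that $p$ also forces $\phi([\pi\dot c],\check s)$. The real named by $\pi\dot c$ agrees with $c$ below $|p|$ and with $\omega\setminus c$ from $|p|$ onward, so its class is $b$. Thus $M[c]\models\phi(b,s)$. Since this applies to every formula, including $\neg\phi$, the two types are equal.
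\end{proof}

This proves theorem~\ref{thm:main}(2). Every countable model has a Cohen extension, and so the consistency of \ZFC\ yields a model of \ZFC\ in which Ehrenfeucht's lemma is false.

Flipping a tail of a generic real is Feferman's device~\cite{Feferman}, and pairs of the form $\{[c],[\omega\setminus c]\}$ are familiar from choiceless set theory, for instance from Blass's variant~\cite{Blass} of Feferman's model. Enayat and Kanovei~\cite[\S1]{EnayatKanovei} point out that, essentially by Feferman's work, the classes $[c]$ and $[d]$ of two mutually generic Cohen reals over $L$ are \OD-indiscernible. Other indiscernible pairs in Cohen extensions appear in~\cite[thm~3.1]{Enayat} and~\cite{ChenMeadows}. What we add is only the observation that the classical pair, with $\omega\setminus c$ in the role of $d$, is already inter-definable, and so it can replace the product construction of~\cite[thm~2.5]{FGH}.

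The sets $a$ and $b$ have rank $\omega+1$, and no smaller rank is possible. Indeed, two distinct sets of rank at most $\omega$ disagree on some hereditarily finite set, which is available as a parameter from $M$. Finally, our pair also gives the consequences that are drawn from the counterexample in~\cite{FGH}.

\begin{obs}
In $M[c]$, neither $a$ nor $b$ is definable from $\{a,b\}$ using parameters from $M$, although both belong to this finite set and so are algebraic over it. In particular, no choice function on pairs and no linear order of the universe is definable in $M[c]$ with parameters from $M$.
\end{obs}

\begin{proof}
We have $\{a,b\}=\{a,\bar a\}=\{b,\bar b\}$. If $\psi(x,\{a,b\},s)$ defined one of the two sets, with $s\in M$, then $\psi(x,\{x,\bar x\},s)$ would hold of exactly one of them, contrary to theorem~\ref{thm:Cohen}. A choice function or linear order definable with parameters from $M$ would provide such a $\psi$.
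\end{proof}

\begin{thebibliography}{99}

\bibitem{Blass}
A.~Blass. A model without ultrafilters. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 25:329--331, 1977.

\bibitem{ChenMeadows}
J.~Chen and T.~Meadows. Teasing apart definitional equivalence. arXiv:2508.03956, 2025.

\bibitem{Ehrenfeucht}
A.~Ehrenfeucht. Discernible elements in models for Peano arithmetic. \emph{J. Symbolic Logic}, 38:291--292, 1973.

\bibitem{Enayat}
A.~Enayat. On the Leibniz-Mycielski axiom in set theory. \emph{Fund. Math.}, 181:215--231, 2004.

\bibitem{EnayatKanovei}
A.~Enayat and V.~Kanovei. An unpublished theorem of Solovay, revisited. arXiv:2001.11058, 2020.

\bibitem{Feferman}
S.~Feferman. Some applications of the notions of forcing and generic sets. \emph{Fund. Math.}, 56:325--345, 1965.

\bibitem{FGH}
G.~Fuchs, V.~Gitman and J.~D. Hamkins. Ehrenfeucht's lemma in set theory. \emph{Notre Dame J. Form. Log.}, 59:355--370, 2018. Theorem numbers refer to arXiv:1501.01918.

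\bibitem{Jech}
T.~Jech. \emph{Set Theory}. Third millennium edition, Springer, 2003.

\bibitem{Katetov}
M.~Kat\v{e}tov. A theorem on mappings. \emph{Comment. Math. Univ. Carolinae}, 8:431--433, 1967.

\bibitem{Kunen}
K.~Kunen. \emph{Set Theory: An Introduction to Independence Proofs}. North-Holland, 1980.

\bibitem{Leinster}
T.~Leinster. Ergodic set theory is trivial. \emph{The $n$-Category Caf\'e}, February 12, 2022.

\end{thebibliography}

\end{document}
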